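\documentclass[reqno,a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\enc}{enc}

\title{Phase transitions for sandwich subshifts\\ with positive entropy base}
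\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The invariant measures on the hereditary closure of a uniquely ergodic subshift, or of a $\mathscr{B}$-free subshift, are the measures lying below a single base measure. Ku\l aga-Przymus, Lema\'nczyk and Rams isolated this property, together with its two-sided (sandwich) version, and showed that it implies intrinsic ergodicity when the base has zero entropy. We treat arbitrary bases.

We construct strictly ergodic subshifts of arbitrarily small entropy whose hereditary closure has uncountably many ergodic measures of maximal entropy. In fact, every metrizable Choquet simplex is a face of its simplex of measures of maximal entropy. In the opposite direction, suppose that the mutual information between the past of the base and its next $n$ symbols, given the Pinsker factor, is at most $c\log n$ with $c<1$. Then every H\"older potential has a unique equilibrium state, on the subshift and on each of its symbolic factors. For the underlying variational problem the order $\log n$ is optimal. Finally, we prove that the base measure of a sandwich subshift is unique, which answers a question of the above authors.
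\end{abstract}

\tableofcontents

\section{Introduction}

Order $\{0,1\}^\Z$ coordinatewise and let $\sigma$ be the left shift. The \emph{hereditary closure} of a subshift $X\subseteq\{0,1\}^\Z$ is $\widetilde X=\{y: y\le x\text{ for some }x\in X\}$. We write $\cM(X)$ for the set of invariant probability measures on $X$, and call $X$ \emph{intrinsically ergodic} if exactly one of them has maximal entropy. The best studied examples come from arithmetic. For $\mathscr B\subseteq\N$, let $X_\eta$ be the orbit closure of the indicator $\eta$ of the integers with no divisor in $\mathscr B$. The following is known.
\begin{enumerate}
\item $\widetilde X_\eta$ is intrinsically ergodic (see \cite{Pe} for the square-free integers and \cite{KLW1,DKKL} for other sets $\mathscr B$). So is $X_\eta$, under a regularity assumption on its minimal subset \cite{DKS}. An extension to number fields was obtained recently in \cite{Ce}.
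\item $\cM(\widetilde X_\eta)$ consists of the measures lying below one zero entropy measure, the Mirsky measure \cite{KLW1,DKKL}. In the regular case, $\cM(X_\eta)$ consists of the measures lying between two zero entropy bounds \cite{DKS}.
\item If $\cM(X)=\{\nu\}$, then $\cM(\widetilde X)$ consists of the measures lying below $\nu$, and its ergodic members are dense \cite{KLW2}. Here the entropy of $\nu$ plays no role.
\end{enumerate}
Ku\l aga-Przymus, Lema\'nczyk and Rams \cite{KLR} turned the structure in 2 and 3 into a definition. We state it in terms of couplings. Let $\mathbf A=\{(w,x)\in(\{0,1\}^\Z)^2:w\le x\}$.

\begin{definition}
For $\rho\in\cM(\mathbf A)$, let $\cN_\rho$ be the set of distributions of $z$, where $(w,x,z)$ runs over stationary $0$-$1$ processes with $(w,x)\sim\rho$ and $w\le z\le x$. For $\nu\in\cM(\{0,1\}^\Z)$ we put $\cN_\nu:=\cN_{\delta_{\mathbf 0}\otimes\nu}$.

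A subshift $X$ is \emph{sandwich measure-theoretically subordinate}, with \emph{base measure} $\rho$, if $\cM(X)=\cN_\rho$. It is \emph{measure-theoretically subordinate} if $\cM(X)=\cN_\nu$ for some $\nu$.
\end{definition}

For brevity, \emph{sandwich subshift} will always mean a sandwich measure-theoretically subordinate subshift. The main abstract result of \cite{KLR} explains why 2 implies the one-dimensional statements in 1.
\begin{enumerate}\setcounter{enumi}{3}
\item A sandwich subshift whose base measure has zero entropy is intrinsically ergodic. It also has a unique equilibrium state for each potential depending on one coordinate.
\end{enumerate}
For potentials depending on a few coordinates, formulas for the pressure in special cases can be found in \cite{LC,KLR}. Hereditary subshifts which are not intrinsically ergodic do exist \cite{KLW1}. The basic example is the hereditary closure of two periodic orbits of equal density, where non-uniqueness comes precisely from the lack of a single base measure. This leaves the following tasks.
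\begin{enumerate}[(A)]
\item Decide whether the existence of a base measure is by itself enough for intrinsic ergodicity.
\item Find out which property of the base is responsible for uniqueness of equilibrium states, for general H\"older potentials.
\item Decide whether the base measure of a sandwich subshift is unique. This question is left open in the introduction of \cite{KLR}.
\end{enumerate}
We now describe our answers and the layout of the paper.

\paragraph{(A)} It is not enough, and the failure is severe. Our main result, Theorem~\ref{th:main}, gives a \emph{strictly ergodic} subshift $X$, of entropy as small as we please, such that the measures of maximal entropy of $\widetilde X$ contain a closed face which is the Poulsen simplex. Hence $\widetilde X$ has uncountably many ergodic measures of maximal entropy, although it has only one measure of maximal density.

The mechanism is that redundancy in the base acts as an interaction. Suppose that one random bit is recorded at several places of $x$. A sequence $y\le x$ loses this bit of entropy only if it erases all of these places, however far apart they are. We add sparser and sparser random families of such shared bits, at larger and larger scales. Each family turns a nearly maximal ordered state into a much more nearly maximal one. This leaves room to impose unique ergodicity along the way.

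Creating phase coexistence by small long-range perturbations is an idea of Israel \cite{Is}, and imitating low temperature by multiplicities of symbols is an idea of Burton and Steif \cite{BS}. Unique ergodicity is obtained by a block construction of the kind used in \cite{Gr}. In our setting the potential is zero, and the only object that may be perturbed is the base.

\paragraph{(B)} The relevant quantity is the memory of the base. For $\omega=(w,x)\sim\rho$ with Pinsker $\sigma$-algebra $\Pi$, put
\begin{equation}\label{eq:En}
E_n(\rho):=I\big(\omega_{[0,n)};\omega_{(-\infty,0)}\mid\Pi\big)=H(\omega_{[0,n)}\mid\Pi)-n\,h(\rho).
\end{equation}
We prove that if $\liminf E_n(\rho)/\log n<1$, then every H\"older potential has a unique equilibrium state, on the subshift and on all its symbolic factors (Theorem~\ref{th:unique} and Corollary~\ref{cor:unique}). This covers all zero entropy bases, for which $E_n=0$, and also bases of positive entropy.

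The theorem is proved for the variational problem on $\cN_\rho$ with an arbitrary ergodic $\rho$, a problem considered in the one-sided case in the appendix of \cite{KLR}. In this generality the order $\log n$ cannot be improved: Theorem~\ref{th:log} gives an ergodic $\nu$ with $E_n(\nu)=O(\log n)$ and several entropy maximizers in $\cN_\nu$.

The proof of uniqueness splices two equilibrium states at random times. Splicing below a base measure was used in \cite{KLW2} to obtain 3, and the entropy gained by switching between two optimal measures was exploited in \cite{PQS}. Logarithmic thresholds are familiar from one-dimensional Ising models \cite{Dy,FS} and from non-uniform specification \cite{Pa}. The zero entropy case is close to the theory of random Gibbs measures \cite{BG}; the point of Theorem~\ref{th:unique} is that the base may carry entropy.

\paragraph{(C)} The base measure is unique and ergodic. More generally, the map $\rho\mapsto\cN_\rho$ is injective (Theorem~\ref{th:base}). The proof is a short application of disjointness in the sense of Furstenberg \cite{Fu}. We give it first, because (B) uses the ergodicity of the base.

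\section{Definitions and notation}

\subsection{Entropy}
Logarithms are to base $2$. We write $H$, $I$ and $D$ for Shannon entropy, mutual information and relative entropy, $H_2$ for the binary entropy function, and $h$ for the entropy of an invariant measure or of a stationary process. Intervals are intervals of integers.

On a subshift, $h$ is affine and upper semicontinuous, and it is the integral of the entropies of the ergodic components. The Pinsker $\sigma$-algebra of a finite-valued stationary process is its remote past, which gives the second equality in \eqref{eq:En}. The first expression in \eqref{eq:En} shows that $E_n$ is non-decreasing. For these facts, and for (F1) and (F2) below, see \cite{Do,Wa}.
\begin{enumerate}[(F1)]
\item If a stationary finite-valued process $y$ is joined with a zero entropy system $\cZ$, then $h(y\mid\cZ)=h(y)$. In particular, $H(y_{[0,n)}\mid\cZ)\ge n\,h(y)$.
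\item (Misiurewicz's argument.) Let $\lambda$ be any probability measure on a subshift. If $\frac1{N_i}\sum_{j<N_i}\sigma^j_*\lambda\to\mu$ and $N_i\to\infty$, then $h(\mu)\ge\limsup_i\frac1{N_i}H_\lambda(y_{[0,N_i)})$.
\item (Gibbs inequality.) For probability measures $P,Q$ on a finite set and any function $f$, we have $D(Q\|P)+\E_Qf\ge-\log\E_P2^{-f}$.
\item (Marton \cite{Ma}.) If $P$ is a product measure on a product of $L$ finite sets, then any $Q$ can be coupled with $P$ so that the expected number of disagreeing coordinates is at most $\sqrt{L\,D(Q\|P)/2}$.
\end{enumerate}

\begin{lemma}\label{lem:pinsker}
If $\omega\sim\rho$ is joined with a zero entropy system $\cZ$, then
\[
E_n(\rho)\le H(\omega_{[0,n)}\mid\cZ)-n\,h(\rho).
\]
\end{lemma}
\begin{proof}
Let $m\ge n$. By (F1) for $\sigma^m$, the quantity $H(\omega_{[0,n)}\mid\cZ)$ is at least the entropy of the process $(\omega_{[jm,jm+n)})_{j\in\Z}$. This entropy is at least $H(\omega_{[0,n)}\mid\omega_{(-\infty,n-m)})$, which tends to $H(\omega_{[0,n)}\mid\Pi)$ as $m\to\infty$.
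\end{proof}

\subsection{Dynamical systems}
\paragraph{Potentials}
Put $\varphi^{(n)}=\sum_{i=0}^{n-1}\varphi\circ\sigma^i$. A continuous function $\varphi$ on a subshift $Y$ has the \emph{Bowen property} if there is $V<\infty$ such that $|\varphi^{(n)}(y)-\varphi^{(n)}(y')|\le V$ for all $n$ and all $y,y'\in Y$ agreeing on $[0,n)$. H\"older functions have this property. An \emph{equilibrium state} is a maximizer of $h(\mu)+\int\varphi\,d\mu$.

\paragraph{The sets $\cN_\rho$}
Each $\cN_\rho$ is compact and convex. Its members live on the subshift
\[
X_\rho:=\{z: w\le z\le x\text{ for some }(w,x)\in\supp\rho\}.
\]
Tossing independent fair coins wherever $w_i<x_i$ gives a member of $\cN_\rho$ with support $X_\rho$. Hence $X_\rho\subseteq X$ whenever $\rho$ is a base measure of $X$.

\paragraph{The Poulsen simplex}
Up to affine homeomorphism, there is exactly one metrizable Choquet simplex with more than one point whose extreme points are dense. It is called the \emph{Poulsen simplex}. Every metrizable Choquet simplex is affinely homeomorphic to one of its closed faces \cite{LOS}.

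\section{Base measure}

\begin{theorem}\label{th:base}
If $\rho,\rho'\in\cM(\mathbf A)$ and $\cN_\rho=\cN_{\rho'}$, then $\rho=\rho'$. The base measure of a sandwich subshift is unique and ergodic.
\end{theorem}

\begin{proof}
Write $(w,x)\sim\rho$ and $(w',x')\sim\rho'$. The smallest and the largest density of ones in $\cN_\rho$ are $\E w_0$ and $\E x_0$. Thus $\E w_0=\E w_0'$ and $\E x_0=\E x_0'$.

The system $\rho'$ has at most countably many eigenvalues. Choose an irrational $\alpha$ such that none of the numbers $e^{2\pi ik\alpha}$, $k\ne0$, is among them. Let $\theta$ be uniform on the circle and independent of $(w,x)$. For a Borel subset $A$ of the circle, put
\[
s_i=\mathbf 1_A(\theta+i\alpha),\qquad z=(1-s)w+sx .
\]
The distribution of $z$ lies in $\cN_\rho=\cN_{\rho'}$. Taking a relatively independent joining over $z$, we obtain a stationary tuple $(\theta,w,x,z,w',x')$ with $w'\le z\le x'$. For $k\neq0$, the function $\E(e^{2\pi ik\theta}\mid w',x')$ satisfies the eigenfunction equation for $e^{2\pi ik\alpha}$, so it vanishes. Hence $\theta$ is also independent of $(w',x')$, and
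\[
\E[(1-s_0)(z_0-w_0')]=\E(1-s_0)\cdot(\E w_0-\E w_0')=0 .
\]
In the same way $\E[s_0(x_0'-z_0)]=0$. Both integrands are non-negative, so $z=(1-s)w'+sx'$ almost surely.

Let $I,J\subseteq\Z$ be finite and disjoint. Taking for $A$ a small neighbourhood of $\{j\alpha:j\in J\}$, we can give the event $\{s|_I=0,\ s|_J=1\}$ positive probability. Conditioning on it, we get
\[
\E\prod_{i\in I}w_i\prod_{j\in J}x_j=\E\prod_{i\in I}w'_i\prod_{j\in J}x'_j .
\]
The pair $(w_i,x_i)$ takes three values, and the functions $1,w_i,x_i$ span all functions of this pair. Therefore $\rho=\rho'$.

Suppose now that $\cM(X)=\cN_\rho$ and $\rho=t\rho_1+(1-t)\rho_2$, with $0<t<1$ and $\rho_1,\rho_2$ invariant. Since $t\cN_{\rho_1}+(1-t)\cN_{\rho_2}\subseteq\cN_\rho$, we have $\cN_{\rho_1}\subseteq\cM(X)$. Let $\mu\in\cM(X)$ be ergodic. Multiply a joining witnessing $\mu\in\cN_\rho$ by the invariant density $d\rho_1/d\rho$. The new $z$-marginal is invariant and absolutely continuous with respect to $\mu$, so it equals $\mu$. Thus $\mu\in\cN_{\rho_1}$. By compactness and convexity $\cN_{\rho_1}=\cM(X)$, whence $\rho_1=\rho$.
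\end{proof}

\section{Uniqueness of equilibrium states}

The main result of this section is the following.

\begin{theorem}\label{th:unique}
Let $\rho\in\cM(\mathbf A)$ be ergodic and suppose that
\begin{equation}\label{eq:hyp}
\liminf_{n\to\infty}\frac{E_n(\rho)}{\log n}<1 .
\end{equation}
Let $F\colon X_\rho\to Y$ be a sliding block code into a subshift $Y$, and let $\varphi$ have the Bowen property on $Y$. Then $h(\mu)+\int\varphi\,d\mu$ has exactly one maximizer in $F_*\cN_\rho$.
\end{theorem}

Invariant measures on a factor lift to invariant measures. Together with Theorem~\ref{th:base}, this gives the following.

\begin{corollary}\label{cor:unique}
Let $X$ be a sandwich subshift whose base measure satisfies \eqref{eq:hyp}. On $X$, and on every subshift that is a factor of $X$, each potential with the Bowen property has a unique equilibrium state.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{th:unique}]
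The maximum $\mathcal P$ is attained by upper semicontinuity. As $\rho$ is ergodic, almost all ergodic components of a member of $F_*\cN_\rho$ lie in $F_*\cN_\rho$. So if uniqueness fails, there are two distinct ergodic maximizers $\mu^0,\mu^1$. Let $\lambda^0,\lambda^1$ be stationary distributions of $(\omega,z)$ with $\omega=(w,x)\sim\rho$, $w\le z\le x$ and $Fz\sim\mu^j$ under $\lambda^j$. Superscripts will be read modulo $2$.

Choose a local function $g$ with $\int g\,d\mu^j=(-1)^j$. Choose $r$ so that $g(y)$ depends only on $y_{[-r,r]}$, while $(Fz)_0$ and $g(Fz)$ depend only on $z_{[-r,r]}$. Fix $c<1$ such that $E_L(\rho)\le c\log L$ for infinitely many $L$, and fix $\varepsilon\in(0,1/4)$ with $c<(1-\varepsilon)^2$. Let $L$ be a large such integer and put $n=\lfloor\varepsilon L\rfloor$. The constants $C_1,C_2,\ell$ below do not depend on $L$.

\emph{Step 1: splicing.}
Let $\omega\sim\rho$. Independently, let $\tau=(t_j)_{j\ge0}$, where $t_0=0$ and the gaps $t_{j+1}-t_j$ are independent and uniform on $(L-n,L]$. Put $B_j=[t_j,t_{j+1})$. Given $(\omega,\tau)$, draw the words $z_{B_j}$ independently, with distributions
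\[
\lambda^j(z_{B_j}\in\cdot\mid\omega_{B_j},\Pi).
\]
Put $z_i=w_i$ for $i<0$ and $y=Fz$. Then $w\le z\le x$. For fixed $\tau$, the joint distribution of $\Pi$, $\omega_{B_j}$ and $z_{B_j}$ is the same as under $\lambda^j$.

\emph{Step 2: the loss.}
Fix $\tau$. Let $B_j^-$ be $B_j$ with $r$ sites removed at each end, and let $Y_j=y_{B_j^-}$. This is a function of $z_{B_j}$. By (F1), $H(Y_j\mid\Pi)\ge|B_j^-|\,h(\mu^j)$. Given $\Pi$, the variables
\[
Y_j,\quad \omega_{B_j},\quad \omega_{[0,t_j)},\quad (Y_0,\dots,Y_{j-1})
\]
form a Markov chain. Hence
\[
I(Y_j;Y_0,\dots,Y_{j-1}\mid\Pi)\le I(\omega_{B_j};\omega_{[0,t_j)}\mid\Pi)\le E_L(\rho),
\]
and so $H(Y_j\mid Y_0,\dots,Y_{j-1},\Pi)\ge|B_j^-|\,h(\mu^j)-E_L(\rho)$. By the Bowen property,
\[
\E\sum_{i\in B_j^-}\varphi(\sigma^iy)\ge|B_j^-|\int\varphi\,d\mu^j-V .
\]
At most $N/(L-n)$ of the intervals $B_j$ lie in $[0,N)$. Summing over them and then averaging over $\tau$, we obtain
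\begin{equation}\label{eq:loss}
\liminf_{N\to\infty}\frac1N\Big(H(y_{[0,N)}\mid\tau)+\E\varphi^{(N)}(y)\Big)\ge\mathcal P-\frac{E_L(\rho)+C_1}{(1-\varepsilon)L}.
\end{equation}

\emph{Step 3: the gain.}
By the ergodic theorem there is $\ell$ with the following property for $j=0,1$. With $\mu^j$-probability at least $1-\varepsilon/2$, both
\[
(-1)^j\sum_{-k\le i<-r}g\circ\sigma^i\qquad\text{and}\qquad(-1)^j\sum_{r\le i<k}g\circ\sigma^i
\]
exceed $r\|g\|_\infty$ for all $k>\ell$. Let $\hat t_{j+1}$ be the first maximizer of
\[
u\mapsto(-1)^j\sum_{t_j+L-n\le i<u}g(\sigma^iy),\qquad u\in(t_j+L-n,\,t_j+L].
\]
For fixed $\tau$, the terms with $i<t_{j+1}-r$ are functions of $z_{B_j}$, and are jointly distributed as under $\mu^j$. The terms with $i\ge t_{j+1}+r$ are functions of $z_{B_{j+1}}$, and are jointly distributed as under $\mu^{j+1}$. So with probability at least $1-\varepsilon$, the value at $t_{j+1}$ exceeds the value at every $u$ with $|u-t_{j+1}|>\ell$. In that case $|\hat t_{j+1}-t_{j+1}|\le\ell$.

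For $j+1\le N/L-1$, the estimate $\hat t_{j+1}$ is a function of $t_j$ and $y_{[0,N)}$. Fano's inequality gives
\[
H(t_{j+1}\mid t_0,\dots,t_j,y_{[0,N)})\le1+\log(2\ell+1)+\varepsilon\log n,
\]
whereas $H(t_{j+1}\mid t_0,\dots,t_j)=\log n$. Therefore
\begin{equation}\label{eq:gain}
\liminf_{N\to\infty}\frac1N\,I(y_{[0,N)};\tau)\ge\frac{(1-\varepsilon)\log L-C_2}{L}.
\end{equation}

\emph{Step 4: conclusion.}
Add \eqref{eq:loss} and \eqref{eq:gain}. Since $c<(1-\varepsilon)^2$, for $L$ large we get
\[
\liminf_{N\to\infty}\frac1N\Big(H(y_{[0,N)})+\E\varphi^{(N)}(y)\Big)>\mathcal P .
\]
Take a limit point of the averages of the shifts of the distribution of $(\omega,z)$. It is stationary, has $\omega$-marginal $\rho$ and satisfies $w\le z\le x$. By (F2), it yields a member of $F_*\cN_\rho$ whose value exceeds $\mathcal P$. This is a contradiction.
\end{proof}

\begin{remark}[$\mathscr B$-free systems]
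If $h(\rho)=0$, then $E_n(\rho)=0$. So Corollary~\ref{cor:unique} applies to $\widetilde X_\eta$ for every $\mathscr B$. For instance, every symbolic factor of the square-free subshift is intrinsically ergodic.
\end{remark}

\begin{remark}[Positive entropy bases]
If $\omega$ is a function of a Markov chain with $q$ states, then $E_n\le I(\omega_{[0,n)};\omega_{(-\infty,0)})\le\log q$.

Here is an example with a uniquely ergodic base. Let $\cW_0=\{0,1\}$ and $n_0=1$. Let $\cW_{k+1}\subseteq\cW_k^{N_k}$ consist of the words whose empirical distribution is $2^{-k}$-close to the uniform one on $\cW_k$, and put $n_{k+1}=N_kn_k$. Take $N_k\ge2$ so large that $\log|\cW_{k+1}|\ge N_k\log|\cW_k|-2^{-k-1}$. The sequences that are concatenations of $\cW_k$-words for every $k$ form a uniquely ergodic subshift. Its entropy is $h=\lim n_k^{-1}\log|\cW_k|\ge1/2$, and $\log|\cW_k|-n_kh\le2^{-k}/N_k$. Given the nested partitions into such words, any interval splits into pieces of which at most $2N_k$ are $\cW_k$-words, for each $k$. Lemma~\ref{lem:pinsker} now gives $E_n\le4$.
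\end{remark}

\section{Many measures of maximal entropy}

This section is devoted to our main result.

\begin{theorem}\label{th:main}
For every $\varepsilon>0$ there is a strictly ergodic subshift $X\subseteq\{0,1\}^\Z$, with $h_{top}(X)<\varepsilon$, such that the set of measures of maximal entropy of $\widetilde X$ has a closed face which is the Poulsen simplex.

In particular, the measure-theoretically subordinate subshift $\widetilde X$ has uncountably many ergodic measures of maximal entropy, and every metrizable Choquet simplex is affinely homeomorphic to a closed face of its set of measures of maximal entropy.
\end{theorem}

\subsection{Slots and erasures}

A symbol from a finite set $\Sigma$ can be written as a $0$-$1$ word of length $|\Sigma|$ with a single one. Only two words lie below it: itself and the zero word. Passing to the hereditary closure therefore amounts to erasing symbols. We work with erasures until Section~\ref{se:end}.

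Let $\Sigma=\Sigma_0\times\{0,1\}$, where the finite set $\Sigma_0$ will be chosen later. The last coordinate is the \emph{spare bit}. Put $\cA=\Sigma^2$ and $\cA_*=(\Sigma\cup\{*\})^2$. Positions in words over these alphabets are called \emph{cells}. The two components of a cell are its \emph{$a$-slot} and its \emph{$b$-slot}. To \emph{flip} a cell is to exchange its two slots. An \emph{erasure} of a word over $\cA$ is obtained by replacing the contents of some slots by $*$.

For a random word $\bX\in\cA^n$ put
\[
\cH(\bX):=\max H(\bY),
\]
the maximum being over all couplings in which $\bY$ is an erasure of $\bX$. This quantity is subadditive under concatenation, and additive for independent words. Let $\bar d(\bX,\bX')$ be the least expected fraction of cells at which the two words differ, over all couplings. Put $\chi(t)=H_2(\min(t,1/2))+t\log|\cA_*|$.

\begin{lemma}\label{lem:ham}
Let $\bX,\bX'\in\cA^n$ and $\bar d(\bX,\bX')\le t$. For each erasure $\bY$ of $\bX$ there is an erasure $\bY'$ of $\bX'$, with the same distribution of the set of erased slots, such that $|H(\bY)-H(\bY')|\le n\chi(t)$. In particular, $|\cH(\bX)-\cH(\bX')|\le n\chi(t)$.
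\end{lemma}
\begin{proof}
Glue the two couplings along $\bX$, and erase the same slots in $\bX'$ as in $\bX$. Then $\bY$ and $\bY'$ differ only at cells where $\bX$ and $\bX'$ differ. Apply Fano's inequality to each cell and use the concavity of $\chi$.
\end{proof}

\begin{lemma}\label{lem:sum}
For all large $T$, we have $\sum_{i,j=1}^T\binom Ti\binom Tj4^{-ij}\le2^{T/2}$.
\end{lemma}
\begin{proof}
By symmetry it is enough to treat $i\le j$. The terms with $i\le\log T$ add up to at most $(\log T)\,T^{\log T}(5/4)^T$, and $5/4<\sqrt2$. If $j\ge i>\log T$, then $4^{-ij}\le T^{-i-j}$, so these terms add up to at most $e^2$.
\end{proof}

\subsection{The inductive step}

\begin{definition}
A \emph{stage} of length $n$ with $r$ colours consists of a partition of $[0,n)$ into $r$ colour classes of equal size, a non-empty subset $F_c$ of each class $c$ (its \emph{free} cells), and a non-empty set $\cW\subseteq\cA^n$ such that:
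\begin{enumerate}[(S1)]
\item $\cW$ is invariant under flipping all cells of any one colour;
\item in the words of $\cW$, all spare bits in free cells are zero;
\item a word of $\cW$ is determined by its $a$-slots.
\end{enumerate}
For $y\in\cA_*^n$, let $\alpha_c(y)$ and $\beta_c(y)$ be the fractions of cells of $F_c$ whose $a$-slot, respectively $b$-slot, is erased. Let $\bX$ be uniform on $\cW$. The stage is \emph{$(\varepsilon,\pi)$-ordered} if $\bX$ has an erasure $\bY$ with
\[
H(\bY)\ge\cH(\bX)-\varepsilon n\qquad\text{and}\qquad\E\alpha_c(\bY)\cdot\E\beta_c(\bY)\le\pi\quad\text{for all }c .
\]
\end{definition}

A word of $\cW^N$ is \emph{$\zeta$-balanced} if the empirical distribution of its $N$ components is within $\zeta$ of the uniform distribution on $\cW$, in total variation.

The next proposition is the heart of the construction. At the price of a slight increase of $\pi$, it makes the entropy deficit arbitrarily small while keeping only balanced words.

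\begin{proposition}\label{prop:step}
Let $r,R\in\N$, $0<\pi<\pi'<1$ and $\delta>0$. There is $\varepsilon>0$, depending on these five numbers only and not on $\Sigma$, with the following property.

Take an $(\varepsilon,\pi)$-ordered stage $(\cW,(F_c))$ of length $n$ with $r$ colours and with $|F_c|\ge n/(2r)$ for all $c$. Let $\varepsilon',\zeta>0$ and let $N$ be large enough. Extend the colouring periodically to $[0,Nn)$, and let $\bar F_c$ be the periodic extension of $F_c$. Then there are an $(\varepsilon',\pi')$-ordered stage $(\cW',(F'_c))$ of length $Nn$ with this colouring, and a set $U\subseteq\bigcup_c\bar F_c$, such that:
\begin{enumerate}[(i)]
\item setting the spare bits in $U$ to zero turns each word of $\cW'$ into a $\zeta$-balanced word of $\cW^N$;
\item $F_c'\subseteq\bar F_c$ and $|F_c'|\ge(1-\delta)|\bar F_c|$;
\item each point of $U$ is at distance at least $R$ from the other points of $U$, from $\bigcup_cF_c'$, and from $\Z\setminus[0,Nn)$.
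\end{enumerate}
\end{proposition}

\begin{proof}
Decreasing $\delta$, we may assume that $\pi+12\delta\le\pi'$. Choose $d\in\N$ with
\begin{equation}\label{eq:d}
(12r)^{1/d}(\pi+4\delta)\le\pi+5\delta ,
\end{equation}
and put
\[
\gamma=\frac{\delta}{10\,dRr^2},\qquad\varepsilon=\frac{\gamma\pi^d}{2},\qquad m=\lfloor\gamma Nn\rfloor .
\]
For $y\in\cA_*^{Nn}$, the fractions $\alpha_c(y)$ and $\beta_c(y)$ will refer to $\bar F_c$, and we put $p_c(y)=\alpha_c(y)\beta_c(y)$.

\emph{Step 1: random links.}
For each colour $c$ we choose $m$ \emph{links}. A link is a sequence $(u_1,\dots,u_d,v_1,\dots,v_d)$ of cells of $\bar F_c$. The $2dmr$ cells are drawn one at a time. Call a cell \emph{blocked} if it is at distance less than $R$ from a cell drawn earlier or from $\Z\setminus[0,Nn)$. Each draw is uniform among the unblocked cells of the relevant $\bar F_c$. For $N$ large, the number of blocked cells never exceeds
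\begin{equation}\label{eq:blocked}
2R(2dmr+1)\le\frac{\delta Nn}{2r}\le\delta|\bar F_c| .
\end{equation}
Let $\Gamma$ be the resulting random family of links.

Let $\bX^0$ be uniform on $\cW^N$. Give each link two independent fair bits, called \emph{secrets}. Write the first into the spare bits of the $a$-slots of $u_1,\dots,u_d$ and of the $b$-slots of $v_1,\dots,v_d$. Write the second into the spare bits of the other $2d$ slots of these cells. For a fixed $\Gamma$, call the resulting random word $\bX^\Gamma$. It determines $\bX^0$ and the $2mr$ secrets.

A secret is \emph{lost} in $y\in\cA_*^{Nn}$ if all its $2d$ slots are erased in $y$. Let $L_\Gamma(y)$ be the number of lost secrets.

Fix $y$. By \eqref{eq:blocked}, given all earlier draws, a cell drawn from $\bar F_c$ has its $a$-slot erased with probability within $\delta$ of $\alpha_c(y)$. The same holds for $b$-slots and $\beta_c(y)$. Hence, given the earlier links, each secret of a link of colour $c$ is lost with probability between $(p_c(y)-2\delta)_+^d$ and $(p_c(y)+3\delta)^d$. The upper bound gives
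\begin{equation}\label{eq:mean}
\E_\Gamma L_\Gamma(y)\le2m\sum_c(p_c(y)+3\delta)^d .
\end{equation}
Using the lower bound for the first secret of each link, we get
\[
\E_\Gamma2^{-L_\Gamma(y)}\le\prod_c\Big(1-\tfrac12(p_c(y)-2\delta)_+^d\Big)^m,
\]
and therefore
\begin{equation}\label{eq:annealed}
-\log\E_\Gamma2^{-L_\Gamma(y)}\ge\psi(y):=\frac m2\sum_c(p_c(y)-2\delta)_+^d .
\end{equation}

\emph{Step 2: a lower bound for $\cH(\bX^\Gamma)$.}
Let $(\bX,\bY)$ witness that the given stage is ordered. Take $N$ independent copies of this pair, independent of the secrets, and denote their concatenation by $(\bX^0,\bY^{(N)})$. Erase in $\bX^\Gamma$ the slots erased in $\bY^{(N)}$. The result carries the same information as $\bY^{(N)}$ together with the secrets that are not lost. Thus
\[
\cH(\bX^\Gamma)\ge NH(\bY)+2mr-\E L_\Gamma(\bY^{(N)}).
\]
By the law of large numbers, $p_c(\bY^{(N)})$ converges in probability to a number not exceeding $\pi$. Also $\varepsilon Nn\le m\pi^d$ for $N$ large. So \eqref{eq:mean} yields, for $N$ large,
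\begin{equation}\label{eq:lower}
\E_\Gamma\cH(\bX^\Gamma)\ge N\cH(\bX)+2mr-3mr(\pi+4\delta)^d .
\end{equation}

\emph{Step 3: an upper bound.}
For each $\Gamma$ choose an erasure $\bY^\Gamma$ of $\bX^\Gamma$ with $H(\bY^\Gamma)=\cH(\bX^\Gamma)$. Such an erasure may adapt itself to the links. We show that it pays for this in entropy.

Let $\bY^0$ be $\bY^\Gamma$ with the visible spare bits in the linked cells set to zero. Regard $\Gamma$ as random. Then $\bY^0$ is an erasure of a uniform word of $\cW^N$, so $H(\bY^0)\le N\cH(\bX)$. Given $\Gamma$ and $\bY^0$, the word $\bY^\Gamma$ is determined by the secrets that are not lost. Hence
\begin{align*}
\E_\Gamma\cH(\bX^\Gamma)=H(\bY^\Gamma\mid\Gamma)&\le H(\bY^0\mid\Gamma)+2mr-\E L_\Gamma(\bY^0)\\
&\le N\cH(\bX)+2mr-\big[I(\Gamma;\bY^0)+\E L_\Gamma(\bY^0)\big].
\end{align*}
For each value $y$ of $\bY^0$, apply (F3) with $P$ the distribution of $\Gamma$, with $Q$ its conditional distribution given $\bY^0=y$, and with $f=L_\Gamma(y)$. Averaging over $y$ and using \eqref{eq:annealed}, we see that the bracket is at least $\E\psi(\bY^0)=\E\psi(\bY^\Gamma)$. Comparison with \eqref{eq:lower} gives
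\begin{equation}\label{eq:order}
\E\sum_c(p_c(\bY^\Gamma)-2\delta)_+^d\le6r(\pi+4\delta)^d .
\end{equation}
From now on, $\Gamma$ is a fixed family of links for which \eqref{eq:order} holds.

\emph{Step 4: selecting one phase.}
By Markov's inequality and \eqref{eq:d}, with probability at least $1/2$ we have $p_c(\bY^\Gamma)\le\pi+7\delta$ for all $c$. Split this event according to the values of all $\lfloor\alpha_c/\delta\rfloor$ and $\lfloor\beta_c/\delta\rfloor$. We find an event $G$ with
\[
\PP(G)\ge\tfrac12(1+1/\delta)^{-2r}
\]
on which $p_c\le\pi+7\delta$, and on which each of $\alpha_c,\beta_c$ varies by at most $\delta$.

Conditioning on $G$ changes the distribution of $\bX^\Gamma$, but only slightly. Indeed, $\bX^\Gamma$ is an injective function of $N+2mr=O(N)$ independent variables, each affecting at most $\max(n,2d)$ cells. Conditioning on an event $G'$ with $\PP(G')\ge1/N$ gives these variables a distribution of relative entropy at most $\log N$. By (F4),
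\begin{equation}\label{eq:marton}
\bar d\big((\bX^\Gamma\mid G'),\bX^\Gamma\big)=O\big(\sqrt{(\log N)/N}\big).
\end{equation}
Here and below, the error terms are uniform in $\Gamma$ and $G'$.

If $\PP(G^c)\ge1/N$, then \eqref{eq:marton} and Lemma~\ref{lem:ham} give $H(\bY^\Gamma\mid G^c)\le\cH(\bX^\Gamma)+o(N)$. Otherwise $\PP(G^c)H(\bY^\Gamma\mid G^c)=O(1)$. In both cases
\[
\cH(\bX^\Gamma)=H(\bY^\Gamma)\le1+\PP(G)H(\bY^\Gamma\mid G)+\PP(G^c)\cH(\bX^\Gamma)+o(N).
\]
Since $\PP(G)$ is bounded below,
\begin{equation}\label{eq:pure}
H(\bY^\Gamma\mid G)\ge\cH(\bX^\Gamma)-o(N).
\end{equation}

\emph{Step 5: the new stage.}
Let $\cW'$ be the set of values of $\bX^\Gamma$ for which $\bX^0$ is $\zeta$-balanced. Let $U$ be the set of linked cells, and let $F_c'$ consist of the cells of $\bar F_c$ that are unblocked at the end. Then (i)--(iii) and (S2) hold.

Flipping a colour permutes $\cW$, so it preserves balancedness. It also exchanges the two secrets in each link of that colour. This gives (S1). Every secret is written in some $a$-slot, which gives (S3).

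Let $\bX'$ be uniform on $\cW'$. It is $\bX^\Gamma$ conditioned on an event whose probability tends to $1$. By \eqref{eq:marton}, the words $\bX'$, $\bX^\Gamma$ and $(\bX^\Gamma\mid G)$ are at mutual $\bar d$-distance $o(1)$. By \eqref{eq:pure} and Lemma~\ref{lem:ham}, $\bX'$ has an erasure $\bY'$ with $H(\bY')\ge\cH(\bX')-o(N)$, whose erased set is distributed as that of $(\bY^\Gamma\mid G)$.

Let $(\alpha,\beta)$ be any value of $(\alpha_c,\beta_c)$ on $G$. Replacing $\bar F_c$ by $F'_c$ changes the fractions by at most $\delta$. So the product of the two expected fractions for $\bY'$, measured on $F'_c$, is at most
\[
(\alpha+2\delta)(\beta+2\delta)\le\pi+12\delta\le\pi' .
\]
Thus the new stage is $(\varepsilon',\pi')$-ordered for $N$ large.
\end{proof}

\subsection{The limit system}

\paragraph{Parameters}
For $k\ge1$ put $\pi_k=(2-1/k)/1000$ and $\delta_k=2^{-k}/20$. Let $\varepsilon_k\le1/k$ be given by Proposition~\ref{prop:step} for
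\[
(r,R,\pi,\pi',\delta)=(2^k,k,\pi_k,\pi_{k+1},\delta_k).
\]
Choose $T$ as in Lemma~\ref{lem:sum} with $2/T\le\varepsilon_1$, and put $\Sigma_0=\{0,1,2,3\}^T$. This order of choices is legitimate, because the $\varepsilon_k$ do not depend on $\Sigma$.

\paragraph{The first stage}
It has length $n_1=T$ and one colour, and all its cells are free. The words of $\cW_1$ correspond to $T\times T$ matrices over $\{0,1,2,3\}$. The $i$-th cell holds the $i$-th row in its $a$-slot and the $i$-th column in its $b$-slot, with zero spare bits. Flipping is transposition, so (S1)--(S3) hold.

Erasing $i$ rows and $j$ columns hides $ij$ entries. By Lemma~\ref{lem:sum}, the words of $\cW_1$ have altogether at most $4^{T^2}2^{T+2}$ erasures. On the other hand, keep all $a$-slots and erase the $b$-slots by fair coin tosses. This gives entropy $2T^2+T$ and $\alpha_c=0$. So the first stage is $(\varepsilon_1,\pi_1)$-ordered.

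\paragraph{Further stages}
Suppose that stage $k$ is $(\varepsilon_k,\pi_k)$-ordered, with length $n_k$, set of words $\cW_k$, and colours indexed by $\{0,1\}^{k-1}$. First we double it. We take $\cW_k\times\cW_k$, and append the digit $0$ to the colours in the first half and the digit $1$ to those in the second half. By the additivity of $\cH$, this is an $(\varepsilon_k,\pi_k)$-ordered stage with $2^k$ colours.

Now apply Proposition~\ref{prop:step} with $\varepsilon'=\varepsilon_{k+1}$, $\zeta=1/k$ and some $N_k\ge2$. This gives stage $k+1$, of length $n_{k+1}=2N_kn_k$. The free cells always form at least $1-\sum_j\delta_j=0.95$ of each colour class, so the induction continues. Let $\cV_k$ be the set of $(1/k)$-balanced words of $(\cW_k\times\cW_k)^{N_k}$. It is invariant under flipping any colour of stage $k+1$.

\paragraph{The subshift}
A point $\theta$ of the odometer $\Theta=\varprojlim\Z/n_k\Z$ determines nested partitions of $\Z$ into \emph{$k$-blocks} of length $n_k$. It therefore gives each cell a \emph{$k$-colour} for every $k$.

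Let $\hat Z_k\subseteq\cA^\Z\times\Theta$ be the set of pairs $(x,\theta)$ for which there is $x'\in\cA^\Z$ such that:
\begin{itemize}
\item $x'$ is a word of $\cV_k$ on every $(k+1)$-block;
\item any two cells at which $x\ne x'$ are at distance at least $k$.
\end{itemize}
This set is closed and invariant. We claim that
\begin{equation}\label{eq:nest}
\text{if $x$ is a word of $\cW_j$ on every $j$-block, then $(x,\theta)\in\hat Z_k$ for all $k<j$.}
\end{equation}
Indeed, obtain $x'$ by setting to zero the spare bits in the cells linked at steps $k,\dots,j-1$. Conditions (i)--(iii) give both required properties. Hence $\hat Z=\bigcap_k\hat Z_k$ is non-empty.

Let $\hat Z_*$ be the set of pairs $(y,\theta)$ such that $y$ is an erasure of some $x$ with $(x,\theta)\in\hat Z$. Let $Z\subseteq\cA^\Z$ and $Z_*\subseteq\cA_*^\Z$ be the projections of $\hat Z$ and $\hat Z_*$, and put $h_*=h_{top}(Z_*)$. For a stationary process $y$ over $\cA_*$, let $e_a$ and $e_b$ be the probabilities that the $a$-slot and the $b$-slot of $y_0$ are erased.

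\begin{lemma}\label{lem:limit}
The subshift $Z$ is uniquely ergodic. There is an ergodic measure $\mu$ on $\hat Z_*$ under which $h(y)=h_*$ and $e_a<e_b<1$.
\end{lemma}

\begin{proof}
Let $\bX_k$ be uniform on $\cW_k$ and put $h_k=\cH(\bX_k)/n_k$. By compactness, any invariant measure on $Z$ or on $Z_*$ lifts to a stationary tuple $(\theta,x,x',y)$, where $x'$ is as in the definition of $\hat Z_k$ and $y$ is an erasure of $x$.

Condition on the event that a $k$-block starts at $0$. By stationarity, the distribution of $x'_{[0,n_k)}$ is then the expected empirical distribution of the $k$-blocks within a $(k+1)$-block. So it is $(1/k)$-close to uniform. The cells where $x\ne x'$ have density at most $1/k$. Hence, under this conditioning,
\begin{equation}\label{eq:close}
\bar d(x_{[0,n_k)},\bX_k)\le2/k .
\end{equation}
It follows that two invariant measures on $Z$ differ on a cylinder of length $l$ by $O(l/k+l/n_k)$. Letting $k\to\infty$, we see that $Z$ is uniquely ergodic. Let $h_Z$ be its entropy. By \eqref{eq:close}, Lemma~\ref{lem:ham} and the variational principle,
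\begin{equation}\label{eq:upper}
h_*\le h_k+\chi(2/k),\qquad h_Z\le n_k^{-1}\log|\cW_k|+\chi(2/k).
\end{equation}

Let $\bY_k$ witness that stage $k$ is ordered. By (S1) we may flip some colours and assume that $\E\alpha_c\le\E\beta_c$ for all $c$. Then $\E\alpha_c\le\sqrt{\pi_k}<0.05$. So the expected fraction of all cells whose $a$-slot is erased is at most $0.1$.

Place independent copies of $(\bX_k,\bY_k)$ on the $k$-blocks of a Haar distributed $\theta$. This gives a stationary triple $(x,y,\theta)$ with $h(y)\ge h_k-\varepsilon_k$ and $e_a\le0.1$. Pass to a subsequence along which these distributions, and the numbers $h_k$, converge. By \eqref{eq:nest}, in the limit $(y,\theta)\in\hat Z_*$ almost surely. By upper semicontinuity and \eqref{eq:upper}, in the limit $h(y)=h_*=\lim h_k$. Choose an ergodic component $\mu$ of the limit distribution of $(y,\theta)$ with $h(y)=h_*$ and $e_a\le0.1$.

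Keeping all $a$-slots and erasing the $b$-slots by fair coin tosses, we get from (S3) that $h_k\ge n_k^{-1}\log|\cW_k|+1$. With \eqref{eq:upper}, this gives $h_*\ge h_Z+1$. On the other hand, $y$ is determined by $x$ and the set of erased slots. So under $\mu$,
\[
h_*\le h_Z+H_2(e_a)+H_2(e_b).
\]
Since $H_2(e_a)\le H_2(0.1)<1/2$, we have $H_2(e_b)>1/2$. Therefore $0.1<e_b<0.9$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{se:end}

\paragraph{Flipping the colours independently}
Call $s\in\{0,1\}^\Z$ \emph{admissible} for $\theta$ if, for every $k$, we have $s_i=s_j$ whenever $i$ and $j$ lie in the same $k$-block and have the same $k$-colour. Let $\iota_s$ flip the cells $i$ with $s_i=1$. By the flip invariance of the sets $\cV_k$, if $(y,\theta)\in\hat Z_*$ and $s$ is admissible for $\theta$, then $\iota_sy\in Z_*$.

Let $\mu$ come from Lemma~\ref{lem:limit}. Let $\mathcal J$ be the set of distributions of stationary triples $(y,\theta,s)$ with $(y,\theta)\sim\mu$ and $s$ admissible for $\theta$. It is compact and convex, and it contains almost all ergodic components of each of its members.

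On a $k$-block, $s$ is described by $2^{k-1}$ bits, while $n_k\ge4^{k-1}$. So $s$ has zero entropy. As $y$ can be recovered from $\iota_sy$ and $s$, we get
\begin{equation}\label{eq:flipmax}
h(\iota_sy)=h_*\quad\text{for every member of }\mathcal J .
\end{equation}

We claim that the ergodic measures are dense in $\mathcal J$. It suffices to approximate $\frac12(\lambda^0+\lambda^1)$ for ergodic $\lambda^0,\lambda^1\in\mathcal J$, since then the closure of the ergodic measures is convex. Take an ergodic joining $(y,\theta,s^0,s^1)$ of $\lambda^0$ and $\lambda^1$ over $\mu$. Let $\kappa_k(i)\in\{0,1\}$ be the last digit of the $(k+1)$-colour of the cell $i$, and put
\[
s_i=s_i^{\kappa_k(i)} .
\]
Two cells in the same $j$-block with the same $j$-colour have the same $\kappa_k$, both when $j\le k$ and when $j>k$. Thus $s$ is admissible. The triple $(y,\theta,s)$ is ergodic, being a factor of an ergodic system.

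The event $\{\kappa_k(0)=0\}$ has probability $1/2$, and it differs from its shift by a set of probability $1/n_k$. By the mean ergodic theorem, its indicator tends to $1/2$ weakly in $L^2$. Also, $\kappa_k$ is constant on any fixed finite window with probability tending to $1$. Hence the distribution of $(y,\theta,s)$ tends to $\frac12(\lambda^0+\lambda^1)$ as $k\to\infty$. This proves the claim.

\paragraph{Back to two symbols}
Identify $\Sigma$ with $[0,q)$, where $q=|\Sigma|$, and take $P\ge6q$ with $P^{-1}\log|\cA|<\varepsilon$. Encode a cell $(u,v)$ as the word of length $P$ with ones exactly at $u$ and at $2q+v$. An erased slot contributes no one. This defines an injective map $\enc\colon\cA_*^\Z\to\{0,1\}^\Z$. Put
\[
X^0=\bigcup_{j<P}\sigma^j\enc(Z),\qquad\text{so that}\qquad\widetilde{X^0}=\bigcup_{j<P}\sigma^j\enc(Z_*).
\]
The subshift $X^0$ is a factor of the tower of height $P$ over $Z$. So it has a unique invariant measure $\nu$, and its entropy is less than $\varepsilon$. Let $X=\supp\nu$. It is strictly ergodic. By fact 3 of the introduction, $\cM(\widetilde X)=\cN_\nu=\cM(\widetilde{X^0})$. In particular, $h_{top}(\widetilde X)=h_*/P$.

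For $\lambda\in\cM(Z_*)$ put $\bar\lambda=\frac1P\sum_{j<P}\sigma^j_*\enc_*\lambda$. The map $\lambda\mapsto\bar\lambda$ is affine and continuous, preserves ergodicity, and divides entropy by $P$. Let $\mathcal F$ be the set of all $\bar\lambda$, where $\lambda$ is the distribution of $\iota_sy$ under a member of $\mathcal J$.

By \eqref{eq:flipmax}, $\mathcal F$ consists of measures of maximal entropy of $\widetilde X$. It is compact and convex and contains almost all ergodic components of each of its members, so it is a closed face of $\cM(\widetilde X)$. Its ergodic members are dense. It remains to show that it has at least two points.

Let $\lambda\in\cM(Z_*)$ be ergodic with $e_a,e_b<1$. The ergodic components of $\bar\lambda$ for $\sigma^P$ are the shifts of $\enc_*\lambda$. So $\bar\lambda$ determines the function
\[
f(i)=\enc_*\lambda(\{z:z_i=1\}),\qquad i\in\Z/P\Z,
\]
up to rotation. This function has mass $1-e_a>0$ on $[0,q)$ and mass $1-e_b>0$ on $[2q,3q)$, and it vanishes elsewhere. Hence $1-e_a$ is the sum of $f(i)$ over those $i$ for which $f$ is not identically zero on $i+(q,3q)$. This sum is invariant under rotations, so $\bar\lambda$ determines $e_a$.

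The constant sequences $s\equiv0$ and $s\equiv1$ are admissible, and the second one exchanges $e_a$ and $e_b$. By Lemma~\ref{lem:limit}, they give different points of $\mathcal F$. Thus $\mathcal F$ is the Poulsen simplex. \qed

\section{The logarithmic threshold}

We finish by showing that \eqref{eq:hyp} is optimal up to the value of the constant.

\begin{theorem}\label{th:log}
There is an ergodic $\nu\in\cM(\{0,1\}^\Z)$ with $E_n(\nu)=O(\log n)$ such that entropy has more than one maximizer in $\cN_\nu$.
\end{theorem}

We use shared bits again, now arranged along a tree with few edges above any given site. Fix a large integer $K$ and put $J_k=K\lceil\log(k+1)\rceil$ and $T_k=20J_k$.

\paragraph{Nodes}
A \emph{node of level $k$} is an interval containing slots $a_1,\dots,a_{T_k}$ and $b_1,\dots,b_{T_k}$. Each slot occupies $2^{2T_k+1}$ sites, and records up to $2T_k+1$ bits by the position of a single one. Put $q=T_12^{2T_1+1}$. A node of level $1$ has length $6q$; its $a$-slots fill $[0,q)$, its $b$-slots fill $[2q,3q)$, and the other sites carry zeros. In nodes of higher level, each slot is followed by $3q$ zeros. The length $\ell_k$ of a node of level $k$ grows at most polynomially in $k$.

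\paragraph{Blocks and edges}
A \emph{$1$-block} is a node of level $1$. A \emph{$(k+1)$-block} is a node of level $k+1$ followed by $k+1$ copies of the $k$-block. The first node of a block is its \emph{head}. In a $(k+1)$-block, join its head and the heads of its $k$-blocks, from left to right, by a path of $k+1$ \emph{edges of level $k$}. The nodes of each block then form a tree. A node of level $k$ meets at most one edge of level $k-1$ and at most two edges of level $k$.

The length of a $k$-block is $n_k\ge k!$, so $\sum_k\ell_k/n_k<\infty$. The blocks therefore define a rank one system $\cZ$ of finite measure. It is ergodic and has zero entropy. Almost every point of $\cZ$ gives a tiling of $\Z$ by nodes. The $k$-blocks have frequency $d_k\le1/n_k$, and $d_kn_k\to1$.

\paragraph{Bits}
Given the tiling, choose the following independent fair bits, each recorded in two slots.
\begin{itemize}
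\item In every node, each pair $(a_i,b_j)$ shares two bits.
\item An edge $uv$ of level $k$ \emph{reserves} $J_k$ indices at each of its ends and matches them in pairs. Different edges reserve disjoint sets of indices, according to a fixed rule. For each matched pair $(i,j)$, the slots $a_i^u,b_j^v$ share one bit, and the slots $b_i^u,a_j^v$ share another.
\end{itemize}
Let $x$ be the resulting $0$-$1$ process and $\nu$ its distribution. It is a factor of the product of $\cZ$ with an independent process, so it is ergodic.

\begin{proof}[Proof of Theorem~\ref{th:log}]
\emph{Step 1: the bound on $E_n$.}
The \emph{span} of a bit is the smallest interval containing both its slots. By (F1), $h(\nu)$ is the mean number of bits per site. So $n\,h(\nu)$ is the expected number of spans that begin in $[0,n)$. Moreover, $H(x_{[0,n)}\mid\cZ)$ is at most the expected number of bits with a slot meeting $[0,n)$. By Lemma~\ref{lem:pinsker}, $E_n(\nu)$ is at most the expected number of bits whose span contains $0$ and which have a slot meeting $[0,n)$.

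Bits within nodes contribute at most $\sum_k2T_k^2\ell_kd_k<\infty$. At most $4J_k$ bits of edges of level $k$ have a span containing $0$. They count only if a node of level $k$ or $k+1$ meets $[0,n)$, which has probability at most $(2n+\ell_k+\ell_{k+1})/k!$. Hence
\[
E_n(\nu)\le O(1)+\sum_k4J_k\min(1,2n/k!)=O(\log n),
\]
where we used $\sum_{j\le k}J_j=O(\log(k+1)!)$.

\emph{Step 2: order within a block.}
Consider a $k$-block. Let $S_k$ be the number of bits with both slots in it. For a set $D$ of its slots, let $L(D)$ be the number of bits with both slots in $D$. Put
\[
\Xi_k=\sum_D2^{S_k-L(D)},\qquad\PP_k(D)=2^{S_k-L(D)}/\Xi_k .
\]
Think of $D$ as the set of erased slots. Call a node \emph{positive} if none of its $a$-slots is erased, while some but not all of its unreserved $b$-slots are erased. Define \emph{negative} nodes symmetrically. The other nodes are \emph{bad}.

Fix a node of level $j$ and the part of $D$ outside it. If $i$ of its $a$-slots and $i'$ of its $b$-slots are erased, the weight is proportional to $4^{-ii'}$ times a factor in $[2^{-6J_j},1]$ that comes from the edges. By Lemma~\ref{lem:sum}, the sum of $4^{-ii'}$ over bad patterns is at most $2^{10J_j}+4\cdot2^{3J_j}\le2^{11J_j}$. The sum over all patterns is at least $2^{20J_j}$. So the node is bad with probability at most $2^{-3J_j}$.

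Now let $uv$ be an edge of level $j$. Fix $D$ outside the $4J_j$ slots reserved by this edge, compatibly with $u$ being positive and $v$ negative. Sum the weights over the remaining slots, keeping these signs. For a matched pair $(i,i')$, only $b_i^u$ and $a_{i'}^v$ may be erased, and they share a bit. So the sum produces the factor $(3+\frac12)^{J_j}$.

Next exchange the $a$- and $b$-slots in all nodes on the $v$-side of the edge. The weight of the fixed part is unchanged. Both nodes are now positive, and the corresponding factor is $4^{J_j}$. The case of $u$ negative and $v$ positive is symmetric. Hence $u$ and $v$ have opposite signs with probability at most $(7/8)^{J_j}$.

The path from a node of level $1$ to the head of the block has at most $j+1$ nodes and at most $j+1$ edges of each level $j$. For $K$ large,
\[
\sum_j2(j+1)(7/8)^{J_j}\le0.01 .
\]
By symmetry, the head has each sign with probability at least $0.49$. Given its sign, each node of level $1$ has the same sign with probability at least $0.9$.

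\emph{Step 3: two maximizers.}
At most $4J_k$ bits have exactly one slot in a given $k$-block. So a sequence $y\le x$ has at most $2^{4J_k}\Xi_k$ possible restrictions to that block. Joining with $\cZ$ and using (F1), we get for every $\mu\in\cN_\nu$
\[
h(\mu)\le d_k(\log\Xi_k+4J_k)+1-d_kn_k=d_k\log\Xi_k+o(1).
\]

Define $\mu_k^\pm\in\cN_\nu$ as follows. In each $k$-block, independently of everything else, erase a set drawn from $\PP_k$ conditioned on the head being positive, respectively negative. In each block, the erased set and the surviving bits internal to the block have entropy at least $\log(0.49\,\Xi_k)$. These data are independent in different blocks. Hence $h(\mu_k^\pm)\ge d_k(\log\Xi_k-2)$. By upper semicontinuity, any limit points $\mu^\pm$ of $\mu_k^\pm$ maximize entropy in $\cN_\nu$.

Finally, let $Q$ be the clopen set of sequences $y$ such that $y_0=1$, the word $y_{[0,q)}$ contains $T_1$ ones, and $y_{(q,3q)}$ contains a one. For $y\le x$, the visits to $Q$ correspond exactly to the nodes of level $1$ in which all $a$-slots and at least one $b$-slot are kept. Positive nodes are of this kind and negative nodes are not. Thus $\mu^+(Q)\ge0.9\,d_1$ and $\mu^-(Q)\le0.1\,d_1$. Since $d_1>0$, we have $\mu^+\ne\mu^-$.
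\end{proof}

\begin{remark}
The support of the measure in Theorem~\ref{th:log} is not uniquely ergodic. We do not know whether a base as in Theorem~\ref{th:main} can satisfy $E_n=O(\log n)$. We also do not know the best constant in \eqref{eq:hyp}, or which simplices occur as the whole set of measures of maximal entropy of a sandwich subshift.
\end{remark}

\end{document}
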